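\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bI}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\tf}{\tilde{f}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{assumptions}[proposition]{Assumptions}

\title{High local maxima of smooth Gaussian fields:\\ a short proof of the Poisson limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Take a stationary $C^2$-smooth Gaussian field on $\bR^d$ whose covariance is $o(1/\log\|x\|)$ at infinity. Beliaev and Hegde showed, under a non-degeneracy condition, that its local maxima above level $u$ converge after rescaling to a Poisson point process as $u\to\infty$. We give a short proof. The one-point Kac-Rice formula, applied at the highest point of a region, shows that the distribution function of the maximum nearly solves the integral equation $G(t)=1-\lambda\int_0^tG$. The argument uses no grid, no blocks, no Gaussian comparison inequality and no asymptotic formula for excursion probabilities, and it needs no non-degeneracy condition. Two further lemmas give their total variation bound $C\exp(-\beta u^2)$ for the Bargmann-Fock field, now in every dimension and for boxes of every size.
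\end{abstract}

\tableofcontents

\section{Overview}

High excursions of a stationary Gaussian process are asymptotically Poissonian when correlations decay faster than the inverse logarithm of the distance. See \cite[Chapter 9]{LLR} for upcrossings on the line and \cite[Section 15]{Pit} for exit points of fields. Beliaev and Hegde \cite[Theorem 2.2]{BH}, extending work of Qi cited there, established this for local maxima of smooth fields on $\bR^d$. For the planar Bargmann-Fock field they also obtained a rate in total variation \cite[Theorem 2.3]{BH}.

Their proof of the limit theorem, the only one we know in this generality, follows the scheme of \cite{Pit}. The field is restricted to a grid of mesh $b/u$, and the error is controlled by Pickands' lemma. The domain is cut into blocks separated by corridors, and Berman's comparison inequality makes the blocks independent. Two asymptotic formulas are imported: one for the excursion probability, which comes from the double sum method, and one for the mean number of high maxima. Monochromatic waves require a separate perturbation argument.

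The proof given here uses none of these steps. Let $M$ be the maximum of the field $f$ on a large set. Apart from a boundary effect, $M>v$ means that some local maximum above $v$ is the highest point of the set. Conditioning on a high local maximum creates one isolated peak and moves the field far from it by only $o(1/u)$. So a peak of height $w$ is the highest point with probability close to $\bP(M\le w)$. Summing over peaks gives a linear integral equation for the law of $M$, and its solution is the Poisson avoidance probability. The outside inputs are the one-point Kac-Rice formula, the Borell-TIS inequality and, as in \cite{BH}, Kallenberg's convergence criterion. The whole argument is Section \ref{sec:weak}.

Section \ref{sec:rate} treats the rate. Here we keep the strategy of \cite{BH}: the Chen-Stein method, a Palm coupling, and linear interpolation between the coupled fields. Their two-point Kac-Rice estimate and their five Kac-Rice computations along the interpolation are replaced by one volume estimate and a moment bound deduced from it.

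Several ingredients are borrowed. Counting the global maximum with the Kac-Rice formula is how Aza\"is and Wschebor \cite[Theorem 3]{AW08} obtain their implicit formula for the density of $M$, which they use for tail estimates on a fixed set. The step we have not seen elsewhere is that on a growing set this formula closes into an equation. The conditioned field is a Slepian model, as in Lindgren \cite{Lin}. Poisson approximation of Gaussian exceedances by coupling with a conditioned version goes back to Holst and Janson \cite{HJ}, and our coupling is a reduced form of the one in \cite[Section 3.2.2]{BH}. Concavity near a high peak is classical; Cheng, He and Shi \cite[Theorem 3.5]{CHS} give a statement like Lemma \ref{lem:peak}(i) on a fixed neighbourhood. Lemma \ref{lem:stable} is a quantitative Bulinskaya lemma of the kind used in \cite{NS,BMM,HL}. Finiteness of all moments of the number of critical points is due to Gass and Stecconi \cite{GS} and Ancona and Letendre \cite{AL}. We do not use their theorems, but Lemma \ref{lem:moments} shares with \cite{GS} the idea of reducing to polynomials and B\'ezout's theorem.

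\section{Main results}

\subsection{The Poisson point process convergence}

Let $f:\bR^d\to\bR$, $d\ge1$, be a Gaussian field with almost surely $C^2$ paths. Write $\CM_u$ for the set of local maxima $x$ of $f$ with $f(x)>u$. For $u>0$ and Borel $A\subset\bR^d$, put
\[
\Phi_u(A)=\#(\CM_u\cap\mu A),\qquad
\mu=\mu(u)=(2\pi)^{\frac{d+1}{2d}}u^{\frac{1-d}{d}}\exp\left(\frac{u^2}{2d}\right).
\]

\begin{assumptions}\label{ass}
The field $f$ has the following two properties.
\begin{enumerate}
\item It is centred and stationary, with unit variance.
\item Its covariance $r(x)=\bE[f(0)f(x)]$ is $o(1/\log\|x\|)$ as $x\to\infty$.
\end{enumerate}
\end{assumptions}

The derivatives of $r$ of order at most four are, up to sign, covariances of derivatives of $f$. They are therefore continuous and bounded. We have $r(x)<1$ for $x\ne0$, since $r(x)=1$ would force $r(nx)=1$ for all $n$. Likewise the covariance matrix $\Lambda=-\nabla^2r(0)$ of $\nabla f(0)$ is positive definite, since otherwise $f$ would be constant in some direction. Set $\kappa=\sqrt{\det\Lambda}$.

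\begin{theorem}\label{thm:weak}
Under Assumptions \ref{ass}, as $u\to\infty$, the process $\Phi_u$ converges in law (for the vague topology) to the Poisson point process on $\bR^d$ with intensity measure $\kappa\cdot\vol$.
\end{theorem}

This contains \cite[Theorem 2.2]{BH}, which also assumes that $(f(0),\nabla f(0),\nabla^2f(0))$ has a density or that $f$ is a monochromatic wave, and which normalises the field to make the intensity one. The normalisation printed there, $r(x)=1-\|x\|^2+o(\|x\|^2)$, actually gives $\kappa=2^{d/2}$. It should be read as $r(x)=1-\|x\|^2/2+o(\|x\|^2)$, in agreement with the identity $\det\Lambda=1$ used in their proof.

\subsection{Quantitative convergence}

The Bargmann-Fock field is the field with $r(x)=\exp(-\|x\|^2/2)$. Its paths are almost surely entire functions.

\begin{theorem}\label{thm:rate}
Let $f$ be the Bargmann-Fock field on $\bR^d$, and let $N_{R,u}=\#(\CM_u\cap[-R/2,R/2]^d)$. There are $C,\beta>0$, depending only on $d$, such that for all $R,u>0$,
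\[
d_{TV}\big(\CL(N_{R,u}),\Pois(\bE N_{R,u})\big)\le C\exp(-\beta u^2).
\]
\end{theorem}

The case where $d=2$, $R$ is large and $u\le2\sqrt{\log R}$ is \cite[Theorem 2.3]{BH}. The central limit theorem \cite[Theorem 2.4]{BH} is the same bound after centring and scaling both variables.

\section{Proofs}

Throughout, $u$ is large. The constants $c,C>0$ depend only on the law of $f$ and may change from line to line. We write $\|h\|_{C^k(A)}=\max_{0\le j\le k}\sup_A\|\nabla^jh\|$, using operator norms.

\subsection{Proof of Theorem \ref{thm:weak}}\label{sec:weak}

We will verify the following criterion.

\begin{theorem}[Kallenberg {\cite[Theorem 4.18]{Kal}}]\label{thm:kal}
Point processes $\eta_n$ on $\bR^d$ converge in law to the Poisson process with intensity measure $\kappa\cdot\vol$ if, for every finite union $L$ of bounded half-open boxes,
\[
\bE\,\eta_n(L)\to\kappa\,\vol(L)\qquad\text{and}\qquad\bP(\eta_n(L)=0)\to e^{-\kappa\,\vol(L)}.
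\]
\end{theorem}

Let $\Psi(v)=\bP(f(0)>v)$, so that $\Psi(u)\sim e^{-u^2/2}/(u\sqrt{2\pi})$. Let $\xi$ be independent of $f$, with the law of a standard Gaussian conditioned to exceed $u$. From the form of the Gaussian density,
\begin{equation}\label{eq:xi}
\bP(\xi>u+s)\le e^{-us}\ \text{ for }s\ge0,\qquad\text{and the density of $\xi$ is at most }2u.
\end{equation}
The variables $f(0)$ and $\nabla f(0)$ are independent, and their covariances with $f(x)$ are $r(x)$ and $-\nabla r(x)$. Define
\begin{equation}\label{eq:coupling}
g=f-f(0)\,r+\langle\Lambda^{-1}\nabla f(0),\nabla r\rangle,\qquad\tf=g+\xi r.
\end{equation}
Then $g$ is independent of $(f(0),\nabla f(0))$, so $\tf$ has the law of $f$ given $f(0)>u$ and $\nabla f(0)=0$. In particular $\tf(0)=\xi$ and $\nabla\tf(0)=0$. The first lemma says that $\tf$ is the field seen from a high local maximum, up to a nearly constant weight.

\begin{lemma}\label{lem:palm}
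There is a weight $W\ge0$, determined by $u$ and $\nabla^2\tf(0)$, such that for every Borel function $F\ge0$ on $\bR^d\times C^2(\bR^d)$,
\begin{equation}\label{eq:palm}
\bE\sum_{x\in\CM_u}F\big(x,f(x+\cdot)\big)=\mu^{-d}\int_{\bR^d}\bE\big[W F(x,\tf)\big]\,dx.
\end{equation}
Moreover $W\to\kappa$ in $L^2$ as $u\to\infty$.
\end{lemma}

\begin{proof}
Apply the Kac-Rice formula (Theorem \ref{thm:kr}) to the critical points above $u$ with negative definite Hessian. This gives \eqref{eq:palm} with
\[
W=\frac{\mu^du^d\Psi(u)}{(2\pi)^{d/2}}\cdot\frac{|\det H|\,\bI[H\prec0]}{\kappa},\qquad
H=\frac{\nabla^2\tf(0)}{u}=\frac{\nabla^2g(0)}{u}-\frac{\xi}{u}\Lambda.
\]
The first factor tends to $1$ by the choice of $\mu$. Since $g$ does not depend on $u$, \eqref{eq:xi} shows that $H\to-\Lambda$ in $L^p$ for every $p<\infty$. Hence $W\to\det\Lambda/\kappa=\kappa$ in $L^2$.
\end{proof}

Next we show that the conditioning creates a single peak and has little effect far away.

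\begin{lemma}\label{lem:peak}
There is $\gamma>0$ such that the following hold for the closed ball $B=\{\|x\|\le e^{\gamma u^2}\}$.
\begin{enumerate}
\item[(i)] With probability at least $1-Ce^{-cu^2}$, we have $f<u$ on $B$ and $\tf<\xi$ on $B\setminus\{0\}$, and $\tf$ has no critical point above $u$ in $B\setminus\{0\}$.
\item[(ii)] The variable $\Delta=\sup_{\bR^d\setminus B}|\tf-f|$ satisfies $\bE\Delta=o(1/u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $a,\delta\in(0,1)$ such that $\nabla^2r(x)\preceq-aI$ for $\|x\|\le\delta$ and $r(x)\le1-a$ for $\|x\|\ge\delta$. By \eqref{eq:coupling}, for some constant $C_0\ge1$,
\[
\|\tf-ur\|_{C^2(B)}\le C_0\big(\|f\|_{C^2(B)}+\xi-u\big).
\]
Cover $B$ by unit cubes and use the Borell-TIS bound \eqref{eq:norm-tail} and \eqref{eq:xi}. The right-hand side is then less than $au$ outside an event of probability $Ce^{(d\gamma-c_0)u^2}$, where $c_0>0$ does not depend on $\gamma$. Fix $\gamma=c_0/(2d)$. Outside that event, $f<u$ on $B$. Also $\nabla^2\tf\prec0$ for $\|x\|\le\delta$, and $\tf<ur+au\le u$ on the rest of $B$. Since $\nabla\tf(0)=0$ and $\tf(0)=\xi>u$, this proves (i).

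(ii) The decay assumption gives $\omega:=\sup_{\bR^d\setminus B}|r|=o(u^{-2})$. Let $x\notin B$ and let $e$ be a unit vector, with its sign chosen so that $\langle e,x\rangle\ge0$. For $t>0$ we have $x+te\notin B$, so Taylor's formula gives $|\partial_er(x)|\le2\omega/t+Ct$. Optimising in $t$, as in Landau's inequality, we get $\|\nabla r(x)\|\le C\sqrt\omega$. By \eqref{eq:coupling}, $\bE\Delta\le C(u\omega+\sqrt\omega)=o(1/u)$.
\end{proof}

Now fix a non-empty finite union $L$ of bounded half-open boxes, and put
\[
T=\mu\overline L,\qquad M=\max_Tf,\qquad\lambda=\kappa\,\vol(L).
\]

\begin{lemma}\label{lem:equation}
As $u\to\infty$, we have $\bP(\Phi_u(L)=0)=\bP(M\le u)+o(1)$ and, uniformly in $v\ge u$,
\begin{equation}\label{eq:main}
\bP(M>v)=\lambda\,\bP(\xi>v,\ M\le\xi)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
The boundary of $\mu L$ is covered by $O(\mu^{d-1})$ unit cubes. By the Borell-TIS bound \eqref{eq:max-tail}, $f$ exceeds $u$ there with probability at most $e^{-u^2/(2d)+O(u)}=o(1)$. Outside this event, if $M>u$ then $M$ is attained in the interior of $\mu L$, hence at a point of $\CM_u$. Conversely $\Phi_u(L)>0$ implies $M>u$. This proves the first claim.

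Let $S^+$ count the points $x\in\CM_u\cap T$ with $f(x)=M>v$. Let $S^-$ count those among them which are the only maximiser of $f$ on $T$. Then $S^-\le\bI[M>v]$, and the previous paragraph gives
\[
\bE S^-\le\bP(M>v)\le\bE S^++o(1).
\]
For $x\in T$, let $A_x^+$ be the event that $0$ maximises $\tf$ on $T-x$, and $A_x^-$ the event that it is the only maximiser. By Lemma \ref{lem:palm}, uniformly in $v$,
\begin{equation}\label{eq:S}
\bE S^\pm=\kappa\mu^{-d}\int_T\bP(\xi>v,\ A_x^\pm)\,dx+o(1).
\end{equation}
Put $M_x=\max_{T-x}f$, and suppose that the event of Lemma \ref{lem:peak}(i) occurs.
\begin{itemize}
\item If $M_x<\xi-\Delta$, then $\tf<\xi$ on $(T-x)\setminus B$ as well as on $B\setminus\{0\}$. So both events $A_x^\pm$ occur.
\item If $M_x>\xi+\Delta$, then $M_x>u$ is attained at a point outside $B$, and $\tf>\xi$ at that point. So neither event occurs.
\end{itemize}
Since $M_x$ is independent of $\xi$, the density bound in \eqref{eq:xi} gives, for every $\ep>0$,
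\[
\bP(|M_x-\xi|\le\Delta)\le4\ep+\bP(\Delta>\ep/u),
\]
and the last term tends to zero by Lemma \ref{lem:peak}(ii). Thus each of $A_x^\pm$ differs from $\{M_x\le\xi\}$ by an event of probability $o(1)$, uniformly in $x$. By stationarity $(M_x,\xi)$ has the law of $(M,\xi)$. Substituting in \eqref{eq:S} proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
For $t\in(0,1]$ define $v(t)\ge u$ by $\Psi(v(t))=t\Psi(u)$, and let $G(t)=\bP(M\le v(t))$. The function $v$ is decreasing, and $\xi$ has the law of $v(U)$ with $U$ uniform on $(0,1)$. As $\xi$ is independent of $M$, equation \eqref{eq:main} at the level $v(t)$ reads
\[
G(t)=1-\lambda\int_0^tG(s)\,ds+o(1),\qquad\text{uniformly in }t\in(0,1].
\]
The function $e^{-\lambda t}$ solves this equation without the error term, so Gr\"onwall's inequality gives $G(1)\to e^{-\lambda}$. Since $v(1)=u$, Lemma \ref{lem:equation} yields $\bP(\Phi_u(L)=0)\to e^{-\lambda}$. Also $\bE\Phi_u(L)=\vol(L)\,\bE W\to\lambda$ by Lemma \ref{lem:palm}. Theorem \ref{thm:kal} completes the proof.
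\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}\label{sec:rate}

Now $f$ is the Bargmann-Fock field, so $\Lambda=I$ and $\kappa=1$. We may still take $u$ large, because bounded $u$ is covered by increasing $C$. We use Lemmas \ref{lem:palm} and \ref{lem:peak}(i), together with the basic estimate of the Chen-Stein method.

\begin{lemma}[{\cite[Lemma 1.1.1]{BHJ}}]\label{lem:stein}
For $\lambda>0$ and $A\subset\bZ_{\ge0}$ there is a bounded function $\varphi$ on $\bZ_{\ge0}$ such that, for all $k\ge0$,
\[
\lambda\varphi(k+1)-k\varphi(k)=\bI[k\in A]-\Pois(\lambda)(A),\qquad|\varphi(k+1)-\varphi(k)|\le1/\lambda.
\]
\end{lemma}

For a $C^2$ function $\phi$, let $N(\phi,A)$ count the points $x\in A$ with $\phi(x)>u$, $\nabla\phi(x)=0$ and $\nabla^2\phi(x)\prec0$. Cubes are parallel to the axes and may include any Borel part of their boundary.

\subsubsection{Number of maxima of a perturbed field}

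\begin{lemma}\label{lem:stable}
Let $Q$ be a cube of side at most $2$, and let $h$ be a random $C^2$ function, which may depend on $f$. Then
\[
\bP\big(N(f+h,Q)\ne N(f,Q)\big)\le C\big(\bE\|h\|_{C^2(Q)}\big)^{1/3}.
\]
\end{lemma}

\begin{proof}
Let $\ep=(\bE\|h\|_{C^2(Q)})^{2/3}$; we may assume $0<\ep<1$. Let $K=\ep^{-1/(2d+2)}$ and $\eta=2K\ep$, and let $Q^+$ be the $1$-neighbourhood of $Q$. By Markov's inequality and \eqref{eq:norm-tail}, outside an event of probability $C\sqrt\ep$ we have
\[
\|h\|_{C^2(Q)}\le\ep\qquad\text{and}\qquad\|f\|_{C^3(Q^+)}\le K.
\]
Suppose that these bounds hold and the two counts differ. Then for some $t\in[0,1]$ the function $f+th$ has a critical point $x\in\overline Q$ which lies on $\partial Q$, or has height $u$, or is degenerate. Otherwise compactness and the implicit function theorem would make $N(f+th,Q)$ locally constant in $t$.

If $\|y-x\|\le\ep$, the value, gradient and Hessian of $f$ at $y$ are within $\eta$ of those of $f+th$ at $x$. So all such $y$ belong to the set $Y$ of points $y\in Q^+$ at which $\|\nabla f(y)\|\le\eta$ and at least one of the following holds:
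\[
\mathrm{dist}(y,\partial Q)\le\eta,\qquad|f(y)-u|\le\eta,\qquad\nabla^2f(y)\text{ has an eigenvalue in }[-\eta,\eta].
\]
In particular $\vol(Y)\ge c\ep^d$.

On the other hand, $f(y)$, $\nabla f(y)$ and $\nabla^2f(y)+f(y)I$ are uncorrelated, hence independent. The gradient condition has probability at most $C\eta^d$. The first alternative confines $y$ to a set of volume at most $C\eta$. The other two put $f(y)$ within $\eta$ of $u$ or of an eigenvalue of $\nabla^2f(y)+f(y)I$, which has probability at most $C\eta$. Hence $\bE\,\vol(Y)\le C\eta^{d+1}$, and
\[
\bP\big(\vol(Y)\ge c\ep^d\big)\le CK^{d+1}\ep=C\sqrt\ep.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:moments}
For every cube $Q$ of side at most $1$, we have $\bE[N(f,Q)^2]\le C$ and $\bE[W N(\tf,Q)^2]\le Cu^{4d}$.
\end{lemma}

\begin{proof}
Let $p_n$ be the Taylor polynomial of $f$ at $0$ of degree $n\ge1$. We have $\bE[(\partial^\alpha f(0))^2]=\prod_i(2\alpha_i-1)!!\le2^{|\alpha|}\alpha!$, and so
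\[
\bE\|f-p_n\|_{C^2([-1,1]^d)}\le C\sum_{|\alpha|>n}\frac{|\alpha|^2\,2^{|\alpha|/2}}{\sqrt{\alpha!}}\le Ce^{-3n}.
\]
By B\'ezout's theorem $p_n$ has at most $n^d$ non-degenerate critical points. Lemma \ref{lem:stable} with $h=p_n-f$, and stationarity, give
\begin{equation}\label{eq:count-tail}
\bP\big(N(f,Q')>n^d\big)\le Ce^{-n}\qquad\text{for every cube $Q'$ of side at most }2.
\end{equation}
Every moment of $N(f,Q')$ is therefore bounded, which proves the first claim.

Let $Q_0=[0,1]^d$ and $X=N(f,Q_0+\overline Q)$. By \eqref{eq:palm} with $x$ restricted to $Q_0$, followed by the Cauchy-Schwarz inequality and \eqref{eq:count-tail},
\[
\bE\big[W N(\tf,Q)^2\,\bI[N(\tf,Q)>n^d]\big]\le\mu^d\,\bE\big[N(f,Q_0)X^2\,\bI[X>n^d]\big]\le C\mu^de^{-n/2}.
\]
For $n=\lceil u^2\rceil$ this is at most $C$. The complementary event contributes at most $n^{2d}\,\bE W\le Cu^{4d}$.
\end{proof}

\subsubsection{Coupling and the final bound}

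We need a copy of $f$ which is close to $\tf$ at infinity and independent of $W$. As in \cite[Section 3.2.2]{BH}, regress $f$ on $J=(f(0),\nabla f(0),\nabla^2f(0))$:
\[
f=\bar f+\sum_{|\alpha|\le2}Z_\alpha\,\partial^\alpha r,
\]
where $\bar f$ is independent of $J$ and $Z=(Z_\alpha)$ is linear in $J$. Define $f^*$ by replacing $Z$ with a copy independent of $(f,\xi)$. Then $f^*$ has the law of $f$ and is independent of $(J,\xi)$, hence of $W$. Moreover $\tf-f^*-\xi r$ is a linear combination of the functions $\partial^\alpha r$, $|\alpha|\le2$, with Gaussian coefficients that do not depend on $u$.

Let $Q$ be a cube of side at most $1$ at distance $\rho$ from the origin, and set
\[
D_Q=N(\tf,Q\setminus\{0\})-N(f^*,Q).
\]
If $\rho\le u$, then $Q\subset B$. By Lemma \ref{lem:peak}(i), both counts then vanish outside an event of probability $Ce^{-cu^2}$. If $\rho>u$, then
\[
\bE\|\tf-f^*\|_{C^2(Q)}\le Cu\rho^4e^{-\rho^2/2}\le Ce^{-\rho^2/3},
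\]
and we apply Lemma \ref{lem:stable} to $f^*$. In both cases $\bP(D_Q\ne0)\le Ce^{-c(u^2+\rho^2)}$. H\"older's inequality and Lemma \ref{lem:moments} now give
\begin{equation}\label{eq:cube}
\bE[W|D_Q|]\le\bE[WD_Q^2]^{1/2}\,\bE[W^2]^{1/4}\,\bP(D_Q\ne0)^{1/4}\le Cu^{2d}e^{-c(u^2+\rho^2)}.
\end{equation}

Finally let $T=[-R/2,R/2]^d$ and $\lambda=\bE N_{R,u}=\mu^{-d}R^d\,\bE W$. Take $A$ and $\varphi$ as in Lemma \ref{lem:stein}. By \eqref{eq:palm}, stationarity, and the independence of $f^*$ and $W$,
\begin{align*}
\bP(N_{R,u}\in A)-\Pois(\lambda)(A)
&=\bE\big[\lambda\varphi(N_{R,u}+1)-N_{R,u}\,\varphi(N_{R,u})\big]\\
&=\mu^{-d}\int_T\bE\Big[W\Big(\varphi\big(N(f^*,T-x)+1\big)-\varphi\big(N(\tf,T-x)\big)\Big)\Big]dx.
\end{align*}
Partition $T-x$ into $\lceil R\rceil^d$ cubes $Q$ of equal side. When $W>0$, the origin is counted by $N(\tf,T-x)$, so the two arguments of $\varphi$ differ by $\sum_QD_Q$. Therefore
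\[
d_{TV}\big(\CL(N_{R,u}),\Pois(\lambda)\big)\le\frac1{\bE W}\,\sup_{x\in T}\sum_Q\bE[W|D_Q|].
\]
Either there is only one cube or the side lies in $[1/2,1]$, so the sum of $e^{-c\rho^2}$ over the cubes is bounded uniformly in $R$ and $x$. Since $\bE W\to1$, \eqref{eq:cube} bounds the right-hand side by $Cu^{2d}e^{-cu^2}$. This proves Theorem \ref{thm:rate}.\qed

\appendix

\section{The Kac-Rice formula}

\begin{theorem}[\cite{AAL,AW08}]\label{thm:kr}
Let $f$ be a centred stationary Gaussian field on $\bR^d$ with $C^2$ paths, such that $\nabla f(0)$ has an invertible covariance matrix $\Lambda$. Almost surely every critical point of $f$ is non-degenerate. For every Borel function $F\ge0$ on $\bR^d\times C^2(\bR^d)$,
\[
\bE\sum_{x:\,\nabla f(x)=0}F\big(x,f(x+\cdot)\big)
=\frac1{(2\pi)^{d/2}\sqrt{\det\Lambda}}\int_{\bR^d}\bE\big[|\det\nabla^2f(0)|\,F(x,f)\bigm|\nabla f(0)=0\big]\,dx,
\]
where the conditioning is by Gaussian regression.
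\end{theorem}

The first statement is the Bulinskaya-type lemma of \cite[Section 2]{AAL}, applied to the $C^1$ field $\nabla f$. Given that, the formula is \cite[Theorem 2]{AW08}, or \cite[Theorem 6.4]{AW09}, with $Z=\nabla f$ and $Y^x=f(x+\cdot)$. It is stated there for $x$ in a compact set $I$ and for bounded continuous $F$ on $I\times C(\bR^d)$. Both sides are integrals of $F$ against finite Borel measures, so these measures coincide. The version above follows by monotone convergence, since point evaluations generate the Borel $\sigma$-algebra of $C^2(\bR^d)$.

\section{Maximum of Gaussian fields}

\begin{theorem}[Borell-TIS inequality, {\cite[Theorem 2.1.1]{AT}}]
Let $X$ be a continuous centred Gaussian field on a compact metric space, with variance at most $\sigma^2$ at every point. Then $m=\bE\max X$ is finite, and $\bP(\max X>m+s)\le e^{-s^2/(2\sigma^2)}$ for all $s>0$.
\end{theorem}

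Let $f$ be a centred stationary Gaussian field with unit variance and $C^k$ paths, and let $Q$ be any unit cube. Applying the theorem to $f$, and then to each $\pm\partial^\alpha f$ with $|\alpha|\le k$, we get
\begin{align}
\bP\Big(\max_Qf>s\Big)&\le e^{-s^2/2+Cs},\label{eq:max-tail}\\
\bP\big(\|f\|_{C^k(Q)}\ge s\big)&\le Ce^{-cs^2}\label{eq:norm-tail}
\end{align}
for all $s\ge0$. The constants depend only on $k$ and the law of $f$.

\begin{thebibliography}{BMM24}

\bibitem[AAL25]{AAL}
D.~Armentano, J.-M. Aza\"is and J.~R. Le\'on.
On a general Kac-Rice formula for the measure of a level set.
\emph{Ann. Appl. Probab.} 35, 2025. arXiv:2304.07424.

\bibitem[AL23]{AL}
M.~Ancona and T.~Letendre.
Multijet bundles and application to the finiteness of moments for zeros of Gaussian fields.
arXiv:2307.10659, 2023.

\bibitem[AT07]{AT}
R.~J. Adler and J.~E. Taylor.
\emph{Random Fields and Geometry}. Springer, 2007.

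\bibitem[AW08]{AW08}
J.-M. Aza\"is and M.~Wschebor.
A general expression for the distribution of the maximum of a Gaussian field and the approximation of the tail.
\emph{Stochastic Process. Appl.} 118, 2008. arXiv:math/0607041.

\bibitem[AW09]{AW09}
J.-M. Aza\"is and M.~Wschebor.
\emph{Level Sets and Extrema of Random Processes and Fields}. Wiley, 2009.

\bibitem[BH26]{BH}
D.~Beliaev and A.~Hegde.
High local maxima of stationary smooth Gaussian fields.
arXiv:2602.20434, 2026.

\bibitem[BHJ92]{BHJ}
A.~D. Barbour, L.~Holst and S.~Janson.
\emph{Poisson Approximation}. Oxford University Press, 1992.

\bibitem[BMM24]{BMM}
D.~Beliaev, M.~McAuley and S.~Muirhead.
A central limit theorem for the number of excursion set components of Gaussian fields.
\emph{Ann. Probab.} 52, 2024.

\bibitem[CHS26]{CHS}
D.~Cheng, Z.~He and H.~Shi.
Distributions for the extent and mass of high excursion clusters of smooth Gaussian random fields.
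arXiv:2612.00704, 2026.

\bibitem[GS23]{GS}
L.~Gass and M.~Stecconi.
The number of critical points of a Gaussian field: finiteness of moments.
arXiv:2305.17586, 2023.

\bibitem[HJ90]{HJ}
L.~Holst and S.~Janson.
Poisson approximation using the Stein-Chen method and coupling: number of exceedances of Gaussian random variables.
\emph{Ann. Probab.} 18(2):713--723, 1990.

\bibitem[HL24]{HL}
C.~Hirsch and R.~Lachi\`eze-Rey.
Functional central limit theorem for topological functionals of Gaussian critical points.
arXiv:2411.11429, 2024.

\bibitem[Kal17]{Kal}
O.~Kallenberg.
\emph{Random Measures, Theory and Applications}. Springer, 2017.

\bibitem[Lin72]{Lin}
G.~Lindgren.
Local maxima of Gaussian fields.
\emph{Ark. Mat.} 10:195--218, 1972.

\bibitem[LLR83]{LLR}
M.~R. Leadbetter, G.~Lindgren and H.~Rootz\'en.
\emph{Extremes and Related Properties of Random Sequences and Processes}. Springer, 1983.

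\bibitem[NS16]{NS}
F.~Nazarov and M.~Sodin.
Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions.
\emph{J. Math. Phys. Anal. Geom.} 12(3):205--278, 2016.

\bibitem[Pit96]{Pit}
V.~I. Piterbarg.
\emph{Asymptotic Methods in the Theory of Gaussian Processes and Fields}. American Mathematical Society, 1996.

\end{thebibliography}

\end{document}
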